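# The Hochschild–Serre spectral sequence without openness, sections or Hausdorff hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomas proved a Hochschild–Serre spectral sequence for topologised monoids and open normal submonoids. We first remove openness throughout his framework. For continuous cohomology with quasi-complete coefficients we then remove the need for a section, and the Hausdorff hypothesis of the classical theory. If $G/N$ is locally compact and $N$ is Čech-complete (for example locally compact or Polish), there is a spectral sequence
$$\operatorname{Ext}^p_{M_c(G/N)}\bigl(\mathbb R,H^q(N,V)\bigr)\Longrightarrow H^{p+q}(G,V).$$
Here Ext is taken in abstract modules over the ring of compactly supported measures. In particular, continuous cohomology of every locally compact group is an ordinary Ext functor. An example shows that local compactness of $G/N$ cannot be replaced by the assumption that it is Polish.

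## 1. Introduction

### 1.1. Known results

For a normal subgroup $N\subset G$ with quotient $Q$, one wants the spectral sequence of Hochschild and Serre [HS],
$$H^p(Q,H^q(N,A))\Longrightarrow H^{p+q}(G,A).\tag{HS}$$

* Thomas [Th] treats continuous, analytic and bounded cochains in one framework. His monoids are products $G=G'\times M_1\times\dots\times M_r$, with $G'$ a group and the $M_i$ commutative. The submonoid $N$ is the product of a normal subgroup of $G'$ with some of the $M_i$. His main theorem [Th, §10] gives (HS) when $N$ is **open** and $Q$ is *$A$-pliant* (recalled below). For non-open $N$ with a section he states only a five-term sequence.

* For locally compact groups and Fréchet coefficients, (HS) is known when the spaces $H^q(N,A)$ are **Hausdorff**. See Blanc [Bl, §9], and the related results in [CW], [BW, Ch. IX] and [Mo]. The recent version of Bader, Bader, Bader and Sauer [BBBS, §2] identifies the rows $q\le n$ when $H^q(N,A)$ is Hausdorff for $q\le n$. Hausdorffness often fails, even for unitary representations of semisimple groups [BGGS]. An analogous hypothesis occurs in bounded cohomology [LMR].

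* For group objects in a topos there is a formal spectral sequence; see [Fl], [RR, Prop. 5.16] and [Li, Prop. A.11]. Its coefficients are sheaves or condensed groups, rather than the groups $H^q(N,A)$.

### 1.2. Non-open submonoids

Let $\mathcal C$ be a category with finite products and terminal object $*$, and let $G$ be a monoid object. A *$G$-module* is a presheaf $A$ of abelian groups on $\mathcal C$ with a left action of $\operatorname{Hom}(X,G)$ on the group $A(X)$, natural in $X$. Its cohomology $H^n(G,A)$ is that of the inhomogeneous cochain complex $A(G^\bullet)$.

Thomas's rigidified modules are examples: $A(X)$ is the group of continuous, analytic or bounded maps from $X$ to a coefficient module. A discrete $Q$ is *$A$-pliant* if $A(Q\times X)=\prod_Q A(X)$ for all $X$.

Let $N\to G\xrightarrow{\pi}Q$ be homomorphisms of monoid objects with trivial composite. Put
$$\mathcal H^q(X)=H^q\bigl(A(N^\bullet\times X)\bigr).$$
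This is the cohomology of $N$ with parameters in $X$. Thus $\mathcal H^q(*)=H^q(N,A)$ and $\mathcal H^0=A^N$. Consider the following condition.

> **(D)** For every $X$, the sequence
> $$0\to A(Q\times X)\xrightarrow{\pi^*}A(G\times X)\xrightarrow{\delta}A(G\times N\times X)\xrightarrow{\delta}A(G\times N^2\times X)\to\cdots$$
> is exact.

Here, with the variable in $X$ suppressed,
$$\begin{aligned}\delta f(g;n_1,\dots,n_{b+1})={}&f(gn_1;n_2,\dots,n_{b+1})+\sum_{j=1}^b(-1)^jf(g;\dots,n_jn_{j+1},\dots)\\&+(-1)^{b+1}f(g;n_1,\dots,n_b).\end{aligned}$$

**Theorem A.** *If (D) holds, then each $\mathcal H^q$ is a $Q$-module, and there is a natural first-quadrant spectral sequence*
$$E_2^{p,q}=H^p(Q,\mathcal H^q)\Longrightarrow H^{p+q}(G,A)$$
*whose edge maps are inflation and restriction. Condition (D) holds for every $A$ if $\pi$ has a section $s$ in $\mathcal C$ such that $(y,n)\mapsto s(y)n$ is an isomorphism $Q\times N\to G$.*

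Every $N$ in Thomas's setup [Th, §6], open or not, has such a section. Take his section on the group factor and the inclusion on the monoid factors. If $Q$ is discrete and $A$-pliant, then $\mathcal H^q(Q^p)=\prod_{Q^p}H^q(N,A)$, and we recover his spectral sequence.

For groups with a section, Theorem A is a cochain form of the topos-theoretic spectral sequence. What it adds is arbitrary monoids and the weaker hypothesis (D).

### 1.3. The main results

All topological groups are Hausdorff. A *representation* is a quasi-complete Hausdorff locally convex real vector space $V$ with a jointly continuous linear action. Complex spaces are regarded as real ones. We write $H^n(G,V)$ for continuous cohomology, that is, for the cohomology of $A=C(-,V)$.

For a locally compact group $Q$, let $M_c(Q)$ be the convolution algebra of compactly supported real Radon measures. It acts on $\mathbb R$ through total mass. **We put no topology on this ring or on its modules.**

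**Theorem B.** *Let $G$ be a topological group and $N$ a closed normal subgroup. Assume that $N$ is Čech-complete and $Q=G/N$ is paracompact. Let $V$ be a representation of $G$.*

1. *Condition (D) holds for $C(-,V)$, so Theorem A applies without a section. It also holds for bounded continuous cochains with values in an isometric Banach representation.*

2. *If $Q$ is locally compact, the conjugation action of $Q$ on $H^q(N,V)$ extends naturally to an $M_c(Q)$-module structure. For all $p,q$, the spectral sequence for $C(-,V)$ has*
$$E_2^{p,q}=\operatorname{Ext}^p_{M_c(Q)}\bigl(\mathbb R,H^q(N,V)\bigr).$$

3. *For a given $q$, one has $E_2^{p,q}=H^p(Q,H^q(N,V))$ for all $p$ in each of the following cases.*

   (a) *$Q$ is locally compact, and $H^q(N,V)$ is given a topology making it a representation of $Q$, for which the projection from cocycles, with the compact-open topology, is continuous.*

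   (b) *$N$ is locally compact and $\sigma$-compact, $V$ is Fréchet, and $H^q(N,V)$ is Hausdorff.*

The standing assumptions hold for every closed normal subgroup of a locally compact or completely metrisable group. Part 2 identifies the whole $E_2$-page for every extension of locally compact groups, with no Hausdorff, Fréchet or countability hypothesis. Part 3(b) contains Blanc's theorem and extends it to groups $G$ that are not locally compact.

**Theorem C.** *For every locally compact group $Q$ and every representation $V$, there are natural isomorphisms*
$$H^p(Q,V)\cong\operatorname{Ext}^p_{M_c(Q)}(\mathbb R,V)\qquad(p\geq0).$$

Continuous cohomology is classically a *relative* derived functor [HM]. Theorem C makes it an absolute one, in analogy with Lazard's use of Iwasawa algebras for compact $p$-adic groups [La].

Here are two immediate consequences.

* A short sequence of representations of a locally compact group, with continuous equivariant linear maps, gives a long exact cohomology sequence as soon as it is exact as a sequence of vector spaces. In particular, a continuous equivariant linear bijection induces isomorphisms in cohomology.
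* In Theorem B(2), suppose $H^q(N,V)=0$ for $0<q<n$. Then inflation $H^p(Q,V^N)\to H^p(G,V)$ is bijective for $p<n$, and there is an exact sequence
$$0\to H^n(Q,V^N)\to H^n(G,V)\to\operatorname{Hom}_{M_c(Q)}(\mathbb R,H^n(N,V))\to H^{n+1}(Q,V^N)\to H^{n+1}(G,V).$$

To my knowledge Theorems B and C are new. The main step is the vanishing result Theorem 4.3. For bounded and for $p$-adic analytic cochains, I claim only the $E_2$-term of Theorem A.

Section 6 shows that (HS) can fail when $H^q(N,V)$ is not Hausdorff, and that the second consequence above can fail for Polish $Q$. It also corrects the non-open five-term sequence stated in [Th].

## 2. Proof of Theorem A

Formulas written with variables denote pullbacks along the indicated morphisms, and the action of the indicated morphisms to $G$. They therefore make sense in any $\mathcal C$.

For a left $G$-object $Y$, define a complex of presheaves by $C^a(G,Y;A)(X)=A(G^a\times Y\times X)$ and
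$$\begin{aligned}df(g_1,\dots,g_{a+1};y)={}&g_1f(g_2,\dots,g_{a+1};y)+\sum_{i=1}^a(-1)^if(\dots,g_ig_{i+1},\dots;y)\\&+(-1)^{a+1}f(g_1,\dots,g_a;g_{a+1}y).\end{aligned}$$
For $Y=*$ we write $C^\bullet(G,A)$. We use the same notation for the values at $X=*$.

Condition (D) also makes sense when $Q$ is replaced by a left $G$-object $Y$, and $\pi:G\to Y$ is an equivariant morphism with $\pi(gn)=\pi(g)$. The next two lemmas are stated in this generality.

**Lemma 2.1.**

(a) *The map $\varphi\mapsto(g\mapsto g\varphi)$ makes $C^\bullet(G,G;A)$ a resolution of $A$.*

(b) *If $\pi s=\mathrm{id}$ and $(y,n)\mapsto s(y)n$ is an isomorphism $Y\times N\to G$, then (D) holds.*

*Proof.* (a) A contraction is given by $hf=f(1)$ in degree $0$, and in degree $a>0$ by
$$hf(g_1,\dots,g_{a-1};g)=(-1)^af(g_1,\dots,g_{a-1},g;1).$$
For $a>0$, the last term of $hdf$ is $f$ and the others sum to $-dhf$. In degree $0$ we have $hdf(g)=f(g)-gf(1)$.

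(b) Write $g=s(\pi g)\nu(g)$. Then $\nu(gn)=\nu(g)n$. Put $hf(y)=f(s(y))$ in degree $0$, and in degree $b>0$ put
$$hf(g;n_1,\dots,n_{b-1})=f(s(\pi g);\nu(g),n_1,\dots,n_{b-1}).\tag{2.1}$$
The first term of $h\delta f$ is $f$. The others sum to $-\delta hf$, or to $-\pi^*hf$ in degree $0$. Also $h\pi^*=\mathrm{id}$. ∎

**Lemma 2.2 (Shapiro's lemma with parameters).** *If (D) holds, then*
$$\rho:C^\bullet(G,Y;A)(X)\to C^\bullet(N,A)(X),\qquad \rho f(n_1,\dots,n_a)=f(n_1,\dots,n_a;\pi(1)),$$
*is a quasi-isomorphism for every $X$.*

*Proof.* Let $L_G^{a,b}=A(G^a\times G\times N^b\times X)$. Give it the differential $d$ of $C^\bullet(G,G;A)$ and the differential $\delta$ of (D). These commute.

By (D), the map $\pi^*:C^\bullet(G,Y;A)(X)\to\operatorname{Tot}L_G$ is a quasi-isomorphism. The map $\varphi\mapsto g\varphi(n_1,\dots,n_b)$ is a chain map $C^\bullet(N,A)(X)\to\operatorname{Tot}L_G$. It is a quasi-isomorphism by Lemma 2.1(a).

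The same holds with $(G,Y)$ replaced by $(N,*)$, where (D) follows from Lemma 2.1(b). Restriction gives a commutative diagram
$$\begin{array}{ccccc}C^\bullet(G,Y;A)(X)&\to&\operatorname{Tot}L_G&\leftarrow&C^\bullet(N,A)(X)\\ \downarrow\rho&&\downarrow&&\|\\ C^\bullet(N,A)(X)&\to&\operatorname{Tot}L_N&\leftarrow&C^\bullet(N,A)(X).\end{array}$$
All horizontal maps are quasi-isomorphisms, so $\rho$ is one. ∎

*Proof of Theorem A.* The last assertion is Lemma 2.1(b). Let
$$R^\bullet=C^\bullet(G,Q;A).$$
Right translation, $(zf)(g_1,\dots,g_q;y)=f(g_1,\dots,g_q;yz)$, makes this a complex of $Q$-modules. Lemma 2.2 identifies $H^q(R^\bullet)$ with $\mathcal H^q$, which thereby becomes a $Q$-module.

Consider the double complex
$$K^{p,q}=C^p(Q,R^q)=A(G^q\times Q\times Q^p),$$
with total differential $d+(-1)^q\delta$. Here $\delta$ is the differential of (D) for $Q\to Q\to *$. By Lemma 2.1(b), $K^{\bullet,q}$ resolves $A(G^q)$. So the map $C^\bullet(G,A)\to\operatorname{Tot}K$, which takes cochains to cochains independent of $y$, is a quasi-isomorphism.

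Taking $d$-cohomology first gives $E_1^{p,q}=\mathcal H^q(Q^p)$, and hence the stated $E_2$-page. The edge map to $E_2^{0,n}\subset H^n(N,A)$ is restriction, by the formula for $\rho$.

For the other edge map, let $c\in A^N(Q^n)$ be a cocycle. It corresponds to $c'=y\,c(z_1,\dots,z_n)\in K^{n,0}$. Its inflation is $c''=c(\pi g_1,\dots,\pi g_n)\in K^{0,n}$. For $p+q=n-1$ put
$$f_{p,q}=(-1)^pc(\pi g_1,\dots,\pi g_q,y,z_1,\dots,z_p).$$
The components of the total differential of $\sum f_{p,q}$ are pullbacks of $\pm dc=0$, except that the first term of $dc$ is missing in $K^{n,0}$ and the last is missing in $K^{0,n}$. The total differential is therefore $(-1)^n(c''-c')$. So this edge map is inflation. ∎

**Remark 2.3.** The action of $Q$ is the usual conjugation action whenever the latter is defined. Suppose $n_ig=gn_i'$, where $n\mapsto n'$ is a homomorphism depending on the parameter $g$. For a cocycle $f\in R^q(X)$ put
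$$h(n_1,\dots,n_{q-1})=\sum_{i=0}^{q-1}(-1)^if(n_1,\dots,n_i,g,n'_{i+1},\dots,n'_{q-1};1).$$
Expanding $\sum_{i=0}^q(-1)^idf(n_1,\dots,n_i,g,n'_{i+1},\dots,n'_q;1)=0$ gives
$$gf(n_1',\dots,n_q';1)-f(n_1,\dots,n_q;\pi g)=dh(n_1,\dots,n_q).\tag{2.2}$$

The proof also improves [Th, §11]. There, the first statement below is proved for discrete, commutative, pliant $Q$. The second, a variant of a theorem of Jannsen, is proved when $Q$ is moreover finite, $\mathbb N^r$ or $\mathbb Z^r$.

**Corollary 2.4.** *For any monoid objects $Q,N$ and any $(Q\times N)$-module $A$,*
$$C^\bullet(Q\times N,A)\cong\operatorname{Tot}C^\bullet(Q,C^\bullet(N,A))$$
*in the derived category, where $C^q(N,A)$ is the presheaf $A(N^q\times-)$. If $Q$ is discrete, is $A$-pliant and acts trivially, then non-canonically*
$$H^n(Q\times N,A)\cong\bigoplus_{p+q=n}H^p(Q,H^q(N,A)).$$

*Proof.* Write $g_i=(y_i,n_i)$. The formula
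$$j\varphi(g_1,\dots,g_q;y)=y_1\cdots y_qy\cdot\varphi(n_1,\dots,n_q)$$
defines a $Q$-equivariant chain map $C^\bullet(N,A)\to R^\bullet$ with $\rho j=\mathrm{id}$. So $j$ is a quasi-isomorphism of presheaves. This gives the first claim.

In the second case, the total complex is $\operatorname{Hom}_{\mathbb Z}(\mathbb Z[Q^\bullet],A(N^\bullet))$. The complex $\mathbb Z[Q^\bullet]$ is free, and every complex of abelian groups is quasi-isomorphic to the sum of its shifted cohomology groups. ∎

## 3. Averaging over fibres

We replace a section by a continuous family of probability measures on the fibres. The construction adapts the methods of Milyutin maps and of Michael's zero-dimensional selection theorem; see [Va] for background.

Recall that a continuous function from a compact space to a quasi-complete space can be integrated against any Radon measure.

**Proposition 3.1.** *Let $G,N,Q$ be as in Theorem B. There are compactly supported probability measures $\mu_y$ on $\pi^{-1}(y)$, for $y\in Q$, with the following property. Let $u:Z\to Q$ be continuous, let $V$ be quasi-complete, and let $F$ be a continuous $V$-valued function on $\{(z,t)\in Z\times G:u(z)=\pi(t)\}$. Then*
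$$z\mapsto\int F(z,t)\,d\mu_{u(z)}(t)$$
*is continuous.*

*Proof.* **Step 1: a prenorm.** A Čech-complete group is complete for its two-sided uniformity. It also contains a compact subgroup $K_0$ with a countable base $(O_k)$ of neighbourhoods [AT, §4.3]. Apply this to $N$.

Choose symmetric open identity neighbourhoods $U_k\subset G$ with $U_{k+1}^2\subset U_k$ and $U_k\cap N\subset O_k$. The Birkhoff–Kakutani construction [AT, §3.3] gives a continuous function $|\cdot|:G\to[0,\infty)$ with
$$|1|=0,\qquad|g^{-1}|=|g|,\qquad|gh|\le|g|+|h|,\qquad\{g:|g|<2^{-k}\}\subset U_k.$$
Then $K=\{n\in N:|n|=0\}$ is a closed subgroup of $K_0$. A net in $N$ with $|n_\alpha|\to0$ eventually lies in every neighbourhood of the compact set $K_0$. Hence:

> $(\dagger)$ Every net in $N$ with $|n_\alpha|\to0$ has a subnet converging to a point of $K$.

Put $D(g,h)=|g^{-1}h|+|gh^{-1}|$. This is a continuous pseudometric on $G$.

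We claim that a $D$-Cauchy sequence $(gn_k)$ in a fibre $gN$ has a cluster point in that fibre. Let $U$ be an open identity neighbourhood in $N$. Choose finite sets $E,E'\subset N$ with $K\subset EU$ and $g^{-1}Kg\subset UE'$. Both $|n_k^{-1}n_l|$ and $|gn_kn_l^{-1}g^{-1}|$ tend to $0$. By $(\dagger)$ and normality, for all large $k,l$ we have
$$n_k^{-1}n_l\in EU,\qquad n_kn_l^{-1}\in UE'.$$
Thus $\{n_k\}$ is totally bounded for the left and the right uniformity, and hence for the two-sided one. Completeness proves the claim.

**Step 2: a tree of partitions of unity.** We construct a rooted tree with levels $I_0,I_1,\dots$. To each vertex $i$ we attach an open set $W_i\subset G$ and a continuous function $\phi_i:Q\to[0,1]$ with closed support $S_i$. At the root, $W_i=G$ and $\phi_i=1$. We require:

* $(S_i)_{i\in I_k}$ is locally finite, and $S_i\subset\pi(W_i)$;
* $\phi_i=\sum_j\phi_j$, summed over the children $j$ of $i$, and $W_j\subset W_i$ for these $j$;
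* $W_i$ has $D$-diameter at most $2^{-k}$ if $i\in I_k$ and $k\ge1$.

Given $i$, cover $W_i$ by sufficiently small open subsets $W_j$. The sets $\pi(W_j)$ and $Q\setminus S_i$ form an open cover of $Q$. Take a partition of unity indexed by this cover, with locally finite supports contained in its members. If $\psi_j$ is the function belonging to $\pi(W_j)$, put $\phi_j=\phi_i\psi_j$. This meets all requirements. By local finiteness, $S_i=\bigcup_jS_j$.

Let $T=\varprojlim I_k$, with each $I_k$ discrete, and put
$$\Omega=\{(y,\omega)\in Q\times T: y\in S_{\omega_k}\text{ for all }k\}.$$
The fibre $\Omega_y$ is the inverse limit of the finite sets $I_k(y)=\{i\in I_k:y\in S_i\}$, with surjective transition maps. It carries a probability measure $\nu_y$ giving mass $\phi_i(y)$ to the set of branches through $i$.

**Step 3: a continuous map $\sigma:\Omega\to G/K$.** For $(y,\omega)\in\Omega$, choose points $g_k\in W_{\omega_k}\cap\pi^{-1}(y)$. They form a $D$-Cauchy sequence. Step 1 gives a point
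$$t\in\pi^{-1}(y)\cap\bigcap_k\overline{W_{\omega_k}}.$$
Any two such points $t,t'$ satisfy $|t^{-1}t'|=0$. So $\sigma(y,\omega)=tK$ is well defined.

Suppose $(y_\alpha,\omega_\alpha)\to(y,\omega)$, with corresponding points $t_\alpha$ and $t$. Then $|t^{-1}t_\alpha|\to0$ and $\pi(t^{-1}t_\alpha)\to1$. Since $\pi$ is open, along a subnet we can write $t^{-1}t_\alpha=v_\alpha n_\alpha$ with $v_\alpha\to1$ and $n_\alpha\in N$. Then $|n_\alpha|\to0$. By $(\dagger)$, $t_\alpha K\to tK$ along a further subnet. This applies to every subnet of the original net, so $\sigma$ is continuous.

**Step 4: the measures.** Let $\mu_y$ be the right $K$-invariant lift of $\sigma(y,\cdot)_*\nu_y$ to $G$.

The function $\int_KF(z,tk)\,dk$ is continuous in $(z,t)$, because $K$ is compact. It descends continuously to pairs $(z,tK)$, because $G\to G/K$ is open. Composing with $\sigma$ gives a continuous function $F'(z,\omega)$, defined for $\omega\in\Omega_{u(z)}$. We must show that
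$$J(z)=\int F'(z,\omega)\,d\nu_{u(z)}(\omega)$$
is continuous.

Fix $z_0$, a continuous seminorm $\|\cdot\|$ on $V$, and $\varepsilon>0$. Put $y_0=u(z_0)$. By compactness of $\Omega_{y_0}$, there are a level $k$, a neighbourhood $O$ of $z_0$ and vectors $v_i$, for $i\in I_k(y_0)$, such that
$$\|F'(z,\omega)-v_i\|\le\varepsilon\quad\text{whenever }z\in O,\ \omega\in\Omega_{u(z)},\ \omega_k=i.$$
The $S_i$ are closed and locally finite. So we may shrink $O$ until $I_k(u(z))\subset I_k(y_0)$ for all $z\in O$. On $O$, the function $J$ is then within $\varepsilon$ of the continuous function $\sum_i\phi_i(u(z))v_i$. Hence $J$ is continuous at $z_0$. ∎

*Proof of Theorem B(1).* Put $hf(y)=\int f(t)\,d\mu_y(t)$ in degree $0$. In degree $b>0$ put
$$hf(g;n_1,\dots,n_{b-1})=\int f(t;t^{-1}g,n_1,\dots,n_{b-1})\,d\mu_{\pi g}(t).\tag{3.1}$$
By Proposition 3.1, $hf$ is continuous in all variables, including the parameter in $X$. It is bounded if $f$ is.

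The operator $\delta$ acts fibrewise over $Q$. On one fibre, and for fixed $t$, the integrand is the contraction (2.1). Integrating the contraction identities over $t$ proves (D). ∎

## 4. Measured modules

In this section all groups are locally compact, and $\mathcal C$ is the category of locally compact Hausdorff spaces, unless stated otherwise. We write $M_c(X)$ for the compactly supported real Radon measures on $X$, and $\epsilon_x$ for a Dirac measure.

### 4.1. Definition and examples

A *kernel* $k:X\rightsquigarrow Y$ is a family of measures $k_x\in M_c(Y)$ such that:

* $x\mapsto k_x(\varphi)$ is continuous for every $\varphi\in C(Y,\mathbb R)$;
* locally in $x$, the $k_x$ have bounded total variation and are supported in one compact set.

Equivalently, a kernel is a continuous linear operator $C(Y,\mathbb R)\to C(X,\mathbb R)$ for the compact-open topologies. In particular, kernels can be composed.

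**Lemma 4.1.** *Let $k:X\rightsquigarrow Y$ be a kernel, $Z$ any topological space, $V$ quasi-complete, and $F\in C(Z\times Y,V)$. Then $(z,x)\mapsto\int F(z,y)\,dk_x(y)$ is continuous.*

*Proof.* Near $x_0$, let the $k_x$ be supported in a compact set $C$ and have variation at most $b$. Fix a continuous seminorm and $\varepsilon>0$. By a partition of unity, $F(z_0,\cdot)$ is within $\varepsilon$ on $C$ of a finite sum $\sum\varphi_iv_i$, with $\varphi_i\in C(Y,\mathbb R)$. By compactness, $F(z,\cdot)$ is within $2\varepsilon$ of this sum on $C$ for $z$ near $z_0$. So near $(z_0,x_0)$ the integral is within $2b\varepsilon$ of the continuous function $\sum k_x(\varphi_i)v_i$. ∎

It follows that if $u:Z\to X$ and $w:Z\times Y\to Y'$ are morphisms in $\mathcal C$, then $z\mapsto w(z,\cdot)_*k_{u(z)}$ is a kernel. This and composition justify the constructions of kernels below.

For a group $Q$, let $\mathcal K_Q$ be the following $\mathbb R$-linear category. Its objects are those of $\mathcal C$. Its morphisms $X\to Y$ are the kernels $X\rightsquigarrow Q\times Y$. Composition is given by
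$$(l\circ k)_x(\varphi)=\iint\varphi(zz',x'')\,dl_{x'}(z',x'')\,dk_x(z,x').$$
A kernel $X\rightsquigarrow Y$ is regarded as a morphism supported on $\{1\}\times Y$.

**Definition.** A *measured $Q$-module* is an $\mathbb R$-linear contravariant functor $P$ from $\mathcal K_Q$ to real vector spaces which takes disjoint unions to products. We write $k^*$ for $P(k)$.

The following properties are immediate.

* $P$ is a $Q$-module in the sense of §1.2. A map $u:X\to Y$ acts through $\epsilon_{(1,u(x))}$, and a map $g:X\to Q$ acts through $\epsilon_{(g(x),x)}$.
* $P(*)$ is a left $M_c(Q)$-module.
* $P$ restricts to a measured module over every closed subgroup.
* The cohomology presheaves of a complex of measured modules are measured modules, since products of vector spaces are exact.

There are three constructions that we need.

**(M1)** For a representation $V$ of $Q$, the presheaf $C(-,V)$ is measured, by $k^*f(x)=\int zf(x')\,dk_x(z,x')$. Continuity is Lemma 4.1. Functoriality is checked by applying continuous linear forms.

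**(M2)** Let $\pi:G\to Q$ be a continuous homomorphism. Suppose either that $G$ is locally compact and $A$ is a measured $G$-module, or that $G$ is any topological group and $A=C(-,V)$ for a representation $V$. Then $R^\bullet=C^\bullet(G,Q;A)$ is a complex of measured $Q$-modules, by
$$k^*f(g_1,\dots,g_q;y;x)=\int f(g_1,\dots,g_q;yz;x')\,dk_x(z,x').$$
In the first case, this means applying $A$ to the indicated kernel. The formula is functorial in $k$. It commutes with each term of $d$, because left and right translations of $y$ commute and $G$ acts linearly. In the first case these assertions are identities of morphisms in $\mathcal K_G$. In the second they are identities of integrals. The underlying $Q$-action is the one used in §2.

**(M3)** Put $\Lambda=M_c(Q)$. For an abstract left $\Lambda$-module $W$, define
$$W^\sharp(X)=\operatorname{Hom}_\Lambda(M_c(Q\times X),W).$$
Here $M_c(Q\times X)=\mathcal K_Q(*,X)$, and $\Lambda$ acts by left convolution, which is precomposition in $\mathcal K_Q$. Postcomposition makes $W^\sharp$ a functor. Since $M_c(Q\times-)$ takes disjoint unions to direct sums, $W^\sharp$ is measured. Clearly $W^\sharp(*)=W$.

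For any measured $P$ there is a natural morphism
$$P\to P(*)^\sharp,\qquad f\mapsto(m\mapsto m^*f),\tag{4.1}$$
which is the identity at $*$.

**Lemma 4.2.** *Let $P$ be a measured $Q$-module and $H\subset Q$ a closed subgroup. Then (D) holds for $P$ and $H\to Q\to Q/H$. Consequently $C^\bullet(Q,Q/H;P)$ computes $H^*(H,P)$.*

*Proof.* The space $Q/H$ is paracompact, so there is a Bruhat function [B1, Ch. VII, §2, no. 4]. This is a continuous function $\beta\ge0$ on $Q$ with two properties. Its support meets $CH$ in a compact set for every compact $C\subset Q$. Also $\int_H\beta(gh)\,dh=1$ for all $g$, where $dh$ is a left Haar measure.

Then $\mu_{gH}(\varphi)=\int_H\beta(gh)\varphi(gh)\,dh$ is a kernel $Q/H\rightsquigarrow Q$, consisting of probability measures on the fibres. With this $\mu$, the operators (3.1) are given by kernels. The contraction identities hold on real continuous functions, so they are identities of kernels. Applying $P$ proves (D). The last claim is Lemma 2.2. ∎

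### 4.2. The vanishing theorem

A measured module with $P(*)=0$ need not be zero. For instance, a continuous family of coboundaries need not have a continuous family of primitives. The next theorem says that such families do not contribute to cohomology.

**Theorem 4.3.** *Let $Q$ be a locally compact group and $P$ a measured $Q$-module with $P(*)=0$. Then $H^p(Q,P)=0$ for all $p\geq 0$.*

*Proof.* Call $Q$ *good* if the assertion holds for all such $P$.

**Step 1: discrete groups are good.** In this case $P(Q^p)=\prod_{Q^p}P(*)=0$.

**Step 2: a group with a discrete cocompact subgroup $\Gamma$ is good.** The compact space $Q/\Gamma$ carries a $Q$-invariant probability measure $m$. The kernels
$$Q^p\rightsquigarrow Q^p\times Q/\Gamma,\qquad x\mapsto\epsilon_x\otimes m,$$
define a map $C^\bullet(Q,Q/\Gamma;P)\to C^\bullet(Q,P)$. It commutes with the last term of $d$ because $m$ is invariant, and it evidently commutes with the other terms. It is left inverse to pullback because $m$ has mass one.

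By Lemma 4.2, $H^*(Q,P)$ is therefore a direct summand of $H^*(\Gamma,P)$. The latter vanishes by Step 1. In particular, compact groups are good.

**Step 3: totally disconnected groups are good.** By van Dantzig's theorem there is a compact open subgroup $K$. Let $S=Q/K$, a discrete space. Consider the double complex
$$C^p(Q,S^{k+1};P)=P(Q^p\times S^{k+1}),\qquad p,k\ge0.$$
Its second differential is the alternating sum of the pullbacks along the maps omitting one $S$-coordinate.

For fixed $p$, this complex resolves $P(Q^p)$: inserting a chosen point of $S$ is a contraction. So the total complex computes $H^*(Q,P)$.

For fixed $k$, write $S^{k+1}=\bigsqcup_jQ/K_j$, with each $K_j$ compact and open. Then
$$C^\bullet(Q,S^{k+1};P)=\prod_jC^\bullet(Q,Q/K_j;P).$$
By Lemma 4.2 and Step 2, its cohomology is $\prod_jH^*(K_j,P)=0$. Hence the total complex is acyclic.

**Step 4: if $H\subset Q$ is closed and normal, and $H$ and $Q/H$ are good, then $Q$ is good.** By Lemma 4.2, Theorem A gives a spectral sequence
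$$H^p(Q/H,\mathcal H^q)\Longrightarrow H^{p+q}(Q,P).$$
By (M2), $\mathcal H^q$ is a measured $Q/H$-module. Its value at $*$ is $H^q(H,P)$, which is zero because $H$ is good. Since $Q/H$ is good, the $E_2$-page vanishes.

**Step 5: connected Lie groups are good.** We use induction on the dimension.

If $Q$ is not semisimple, its Lie algebra has a nonzero abelian ideal. The closure of the corresponding connected subgroup is a normal subgroup $H\cong\mathbb R^a\times\mathbb T^b$ of positive dimension, where $\mathbb T=\mathbb R/\mathbb Z$. It is good by Step 2, and $Q/H$ is good by induction. Apply Step 4.

If $Q$ is semisimple, its centre is discrete. By Borel's theorem [Bo], every connected semisimple Lie group with trivial centre has a discrete cocompact subgroup. Apply Steps 1, 2 and 4.

**Step 6: the general case.** Let $Q^0$ be the identity component. By the Gleason–Yamabe theorem [MZ], it has a compact normal subgroup whose quotient is a connected Lie group. So $Q^0$ is good by Steps 2, 4 and 5. The group $Q/Q^0$ is good by Step 3. Step 4 finishes the proof. ∎

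**Theorem 4.4.** *For every measured $Q$-module $P$, there are natural isomorphisms*
$$H^p(Q,P)\cong\operatorname{Ext}^p_\Lambda(\mathbb R,P(*)),\qquad\Lambda=M_c(Q).$$

*Proof.* Choose an injective resolution $P(*)\to I^\bullet$ in abstract $\Lambda$-modules. By (4.1) we obtain a complex of measured modules
$$J^\bullet:\qquad0\to P\to(I^0)^\sharp\to(I^1)^\sharp\to\cdots,$$
whose value at $*$ is exact. By Theorem 4.3, $H^p(Q,H^j(J^\bullet))=0$ for all $p,j$. So $\operatorname{Tot}C^\bullet(Q,J^\bullet)$ is acyclic. Equivalently,
$$C^\bullet(Q,P)\to\operatorname{Tot}C^\bullet(Q,(I^\bullet)^\sharp)=\operatorname{Tot}\operatorname{Hom}_\Lambda(B_\bullet,I^\bullet)$$
is a quasi-isomorphism, where $B_p=M_c(Q\times Q^p)$.

The differential of $B_\bullet$ is the alternating sum of the pushforwards along the maps sending $(z;z_1,\dots,z_p)$ to
$$(zz_1;z_2,\dots,z_p),\quad\dots,\quad(z;\dots,z_iz_{i+1},\dots),\quad\dots,\quad(z;z_1,\dots,z_{p-1}).$$
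Total mass makes $B_\bullet$ a resolution of $\mathbb R$. Indeed, a contraction is given by $1\mapsto\epsilon_1$ and by pushforward along $(z;z_1,\dots,z_p)\mapsto(1;z,z_1,\dots,z_p)$.

Each $I^j$ is injective. Hence
$$\operatorname{Hom}_\Lambda(\mathbb R,I^\bullet)\to\operatorname{Tot}\operatorname{Hom}_\Lambda(B_\bullet,I^\bullet)$$
is also a quasi-isomorphism, and its source computes Ext. Naturality follows by lifting a map $P(*)\to P'(*)$ to injective resolutions. ∎

**Remark 4.5.** These Ext groups can be computed in familiar cases, for any $\Lambda$-module $W$. For discrete $Q$ they are ordinary group cohomology. For compact $Q$ they vanish in positive degrees, because Haar measure is an idempotent generating a copy of $\mathbb R$. If $\Gamma\subset Q$ is discrete and cocompact, then $\operatorname{Ext}^p_\Lambda(\mathbb R,W)$ is a direct summand of $H^p(\Gamma,W)$. This follows by applying the splitting in Step 2 to $W^\sharp$.

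## 5. Proofs of Theorems B and C

*Proof of Theorem C.* Apply Theorem 4.4 to (M1). ∎

*Proof of Theorem B(2).* By part 1 and Theorem A, applied in the category of topological spaces, $E_2^{p,q}=H^p(Q,\mathcal H^q)$. This depends only on the restriction of $\mathcal H^q$ to locally compact spaces. By (M2), that restriction is a measured $Q$-module. Its value at $*$ is $H^q(N,V)$. Now apply Theorem 4.4. Dirac measures act by conjugation, by Remark 2.3. ∎

The module structure is explicit. Suppose $\lambda\in M_c(Q)$ is the image of a compactly supported measure $\tilde\lambda$ on $G$. For locally compact $G$, the kernel in Lemma 4.2 always provides such a lift. Integrating (2.2) shows that $\lambda$ sends the class of a cocycle $\varphi$ to the class of
$$\int g\,\varphi(g^{-1}n_1g,\dots,g^{-1}n_qg)\,d\tilde\lambda(g).$$

*Proof of Theorem B(3).* (a) By part 2 and Theorem C, it suffices to show that our module structure on $H^q(N,V)$ is the one obtained by integrating the given representation of $Q$.

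Let $\lambda\in M_c(Q)$. Choose a bounded net of finitely supported measures $\lambda_\alpha$ on $\operatorname{supp}\lambda$ converging weak\* to $\lambda$. The convergence is uniform on compact subsets of $C(\operatorname{supp}\lambda,V)$. So for a cocycle $f\in R^q(*)$, we have $\lambda_\alpha f\to\lambda f$ uniformly on compact sets. Hence $\lambda_\alpha[\rho f]\to[\rho(\lambda f)]$. The same net converges to $\int z[\rho f]\,d\lambda(z)$. The given topology is Hausdorff, so the limits agree.

(b) The spaces $C^j=C(N^j,V)$ are Fréchet, and $C(N^j\times X,V)=C(X,C^j)$ for every space $X$. By hypothesis the coboundaries $B^q$ are closed in the cocycles $Z^q$. A continuous linear surjection of Fréchet spaces has a continuous, not necessarily linear, section (Bartle–Graves and Michael; see [B2, Ch. II, §4, no. 7]). Apply this to $C^{q-1}\to B^q$ and to $Z^q\to H^q(N,V)$. It follows that
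$$\mathcal H^q(X)=C(X,H^q(N,V)).$$
Taking $X=Q\times H^q(N,V)$ shows that the action of $Q$ is continuous. The claim now follows from part 1. ∎

## 6. Limits of the classical statement

### 6.1. Non-Hausdorff coefficients

Let $G=\mathbb Z\times\mathbb T$, $N=\mathbb Z$ and $V=\ell^2(\mathbb Z)$. Let $\mathbb Z$ act by the shift $t$, and let $\mathbb T$ act trivially.

The operator $t-1$ is injective with dense proper image. So the only nonzero cohomology of $N$ is $W=H^1(N,V)$, and its quotient topology is indiscrete. Theorem B(2) and Remark 4.5 give $H^2(G,V)=0$.

By contrast, (HS) would give $H^2(G,V)=H^1(\mathbb T,W)$. This is the group of all abstract homomorphisms $\mathbb T\to W$, which is nonzero. Thus Ext cannot be replaced in Theorem B(2) by continuous cohomology with the quotient topology.

### 6.2. Polish quotients

**Proposition 6.1.** *There are Polish groups $N,Q$ and an isometric Banach representation $V$ of $G=Q\times N$ with the following properties.*

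* *$Q$ is perfect and acts trivially, and $H^0(N,V)=H^1(N,V)=0$.*
* *In Theorem A, $E_2^{2,1}\ne0$.*
* *Restriction $H^3(G,V)\to H^3(N,V)$ is not injective.*

A spectral sequence (HS) would have $E_2^{3,0}=E_2^{2,1}=E_2^{1,2}=0$ here, whatever topology is put on the coefficients. So no such spectral sequence has restriction as its edge map.

*Proof.* Let $N=c_0$ be the additive group of real null sequences, with unit vectors $e_n$. It acts on $V=\ell^\infty(\mathbb N,\mathbb C)$ by $(xv)_n=e^{ix_n}v_n$. Clearly $\mathcal H^0=0$.

Let $V_w(X)$ be the space of locally bounded, coordinatewise continuous maps $X\to V$. We claim that
$$\mathcal H^1(X)=V_w(X)/C(X,V).\tag{6.1}$$

Let $c(x;s)$ be a continuous family of $1$-cocycles, with $s\in X$. Write $U_x$ for the operator $v\mapsto xv-v$. Since $N$ is abelian, $U_xc(e_n;s)=U_{e_n}c(x;s)$. Therefore
$$c_n(x;s)=(e^{ix_n}-1)a_n(s),\qquad a_n(s)=\frac{c_n(e_n;s)}{e^i-1}.$$
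By continuity at $(0,s_0)$, there is $\varepsilon\in(0,1)$ with $\|c(\varepsilon e_n;s)\|\le1$ for all $n$ and all $s$ near $s_0$. Hence $a\in V_w(X)$.

Conversely, for $a\in V_w(X)$ we have
$$\|U_xa(s)-U_{x'}a(s')\|\le\|x-x'\|\,\|a(s)\|+\|U_{x'}(a(s)-a(s'))\|.$$
This tends to $0$ as $(x,s)\to(x',s')$, because $x'$ is a null sequence. So every $a\in V_w(X)$ gives a continuous family of cocycles. The coboundaries correspond to $a\in C(X,V)$. This proves (6.1). In particular $H^1(N,V)=0$.

Choose a countable field $F\subset\mathbb R$ such that the discrete group $\Gamma=\mathrm{PSL}_2(F)$ contains a cocompact Fuchsian surface group. The hyperbolic area cocycle $\omega:\Gamma^2\to\mathbb R$ is bounded. It pairs nontrivially with a fundamental $2$-cycle $\zeta$ of the surface group.

Every element of $\mathrm{SL}_2(F)$ is a product of boundedly many elementary matrices, and each of these is a commutator. So the Polish group $Q=\Gamma^{\mathbb N}$ is perfect. Let it act trivially on $V$. By Remark 2.3 it acts trivially on every $\mathcal H^q$.

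The formula $a(y,y')=(\omega(y_n,y_n'))_n$ defines a $2$-cocycle in $V_w(Q^2)$. Suppose that its class in $H^2(Q,\mathcal H^1)$ is zero. Then $a=db+c$ with $b\in V_w(Q)$ and $c\in C(Q^2,V)$.

Let $\zeta_n$ be the image of $\zeta$ in the $n$-th factor of $Q$. The vector $\langle c,\zeta_n\rangle=\langle a,\zeta_n\rangle$ has $n$-th coordinate $\langle\omega,\zeta\rangle\ne0$. But the finitely many points occurring in $\zeta_n$ tend to $(1,1)$. So $\langle c,\zeta_n\rangle$ converges in norm to the pairing of $\zeta$ with the constant cochain $c(1,1)$. That pairing is zero, since constant $2$-cochains are coboundaries. This contradiction shows that $E_2^{2,1}\ne0$.

The only possible differential out of $E_2^{2,1}$ lands in $E_2^{4,0}=0$. The projection $G\to N$ shows that restriction to $N$ is surjective, so the differential from $E_2^{0,2}$ is also zero. Hence $E_\infty^{2,1}\ne0$, and restriction is not injective in degree $3$. ∎

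### 6.3. The five-term sequence

Theorem A gives the exact sequence
$$0\to H^1(Q,A^N)\to H^1(G,A)\to H^0(Q,\mathcal H^1)\to H^2(Q,A^N)\to H^2(G,A).$$
In [Th, §10] this is stated for non-open $N$ with the abstract invariants $H^1(N,A)^Q$ in the middle. That version fails in general.

Let $G=\mathbb T\times\mathbb Z$ and $N=\mathbb Z$, with generator $t$. Let $G$ act continuously on $A=\mathbb R\times\mathbb T\times\mathbb Z$ by
$$(z,k)\cdot(r,w,m)=(r,\ w+kr+mz,\ m).$$

First, $H^2(Q,A^N)=0$. The module $A^N=\mathbb Z\times\mathbb T\times\mathbb Z$ is a topologically split extension of the trivial module $\mathbb Z^2$ by the trivial module $\mathbb T$. We have $H^2(\mathbb T,\mathbb Z^2)=0$ because all cochains are constant. We have $H^2(\mathbb T,\mathbb T)=0$ because a central extension of a circle by a circle is a torus, and therefore splits.

Now let $c$ be the cocycle on $N$ with $c(t)=(0,0,1)$. Its class is $Q$-invariant, since
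$$z\cdot c(t)-c(t)=(0,z,0)\in(t-1)A.$$
If this class came from $G$, then $c$ would extend to a continuous cocycle on $G$. Since $G$ is abelian, the extension would satisfy $(t-1)c(z)=(0,z,0)$. The first coordinate of $c(z)$ would then be a continuous section of $\mathbb R\to\mathbb T$, which is impossible.

So $H^1(G,A)\to H^1(N,A)^Q$ is not surjective, although $H^2(Q,A^N)=0$. The middle term must be $H^0(Q,\mathcal H^1)$.
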